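# A short proof that massive loop-erased random walk converges to massive SLE(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Makarov–Smirnov theorem that loop-erased random walk with killing converges to massive SLE(2). The density of the massive law, divided by the survival probability of the remaining excursion, decreases along the curve. This monotonicity passes to the limit and by itself determines the drift. The proof uses no massive martingale observable, no massive Hadamard formula and no loop measure.

## 1. The theorem

### Domains

A *marked domain* is a bounded simply connected domain $\Omega$ with a conformal map $Z=X+iY$ onto the upper half-plane $\mathbb H$. Let $a,b$ be the prime ends sent to $0,\infty$. A continuous driving function $\xi$ with $\xi_0=0$ defines decreasing marked domains $(\Omega_t,Z_t)$ by
$$dZ_t=\frac{2\,dt}{Z_t}-d\xi_t,\qquad Z_0=Z.$$
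For SLE(2), $\xi=\sqrt2B$ and $\Omega_t=\Omega\setminus\gamma(0,t]$, where $\gamma$ is a simple curve in $\Omega$ from $a$ to $b$. Almost surely $\gamma$ misses any given point, so it has zero area [RS].

A *lattice domain* $(\Omega^\delta,Z^\delta)$ is a marked domain bounded by edges of $\delta\mathbb Z^2$, whose marked prime ends lie at vertices and are joined by a lattice path in $\Omega^\delta$. We write $\Omega^\delta\to\Omega$ if all the domains lie in a fixed disc $B(0,R)$ and $(Z^\delta)^{-1}\to Z^{-1}$ locally uniformly. This is Carathéodory convergence. Constants may depend on $R$ and on the mass $m>0$.

### The walk

The *excursion* is a random lattice path $(a^\delta,S_1,\dots,S_n,b^\delta)$ through $\Omega^\delta$, chosen with probability proportional to $4^{-n}$. Put
$$T^\delta(\chi)=\frac{\delta^2}4\sum_{j=1}^n\chi(S_j),\qquad T^\delta=T^\delta(1).$$
Its loop erasure $\gamma^\delta$ is the loop-erased random walk (LERW), with driving function $\xi^\delta$.

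For the *massive* LERW, the walk is killed with probability $m^2\delta^2/4$ at each step and conditioned to reach $b^\delta$ alive. Equivalently, the excursion is reweighted by $e^{-m_\delta^2T^\delta}$, where
$$m_\delta^2=-4\delta^{-2}\log(1-m^2\delta^2/4)\to m^2.$$
The factor $1/4$ normalises the limiting operator to be $\Delta-m^2$. One may also prescribe the first and last edges, as in [CW]; nothing below changes.

### The drift

Let $G$ be the Green function of $-\Delta$ in $\Omega$. Consider Brownian motion with generator $\Delta$ conditioned to exit at $b$, that is, its Doob transform by $Y$. Let $T$ be its lifetime and $T(\chi)$ the time integral of $\chi$ along it. We write $\mathbf E_z$ if it starts at $z\in\Omega$, and $\mathbf E_x$ if it starts at the prime end $Z^{-1}(x)$, $x\in\mathbb R$. The respective occupation densities are
$$\hat G(z,\cdot)=\frac{G(z,\cdot)\,Y}{Y(z)}\qquad\text{and}\qquad \frac{Y^2}{\pi|Z-x|^2}.$$

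Set $W(z)=Y(z)\,\mathbf E_z e^{-m^2T}$ and $K^{(m)}(x)=\mathbf E_x e^{-m^2T}$. The identity $1-e^{-m^2T}=m^2\int_0^Te^{-m^2(T-s)}ds$ and the Markov property give
$$W(z)=Y(z)-m^2\int_\Omega G(z,\cdot)\,W,\qquad K^{(m)}(x)=1-\frac{m^2}{\pi}\int_\Omega\frac{YW}{|Z-x|^2}.\tag{1}$$
Integrals over domains are with respect to area.

Thus $W$ is the massive Poisson kernel with pole $b$, and $K^{(m)}(x)$ is its normal derivative at $x$ in the chart $Z$. To see the latter, divide the first equation by $Y(z)$ and let $Z(z)\to x$; the elementary bound $\hat G\le 2+2G$ gives uniform integrability. So $K^{(m)}$ is the massive boundary Poisson kernel $K^{(m)}(\cdot,b;\Omega)$ of [MS].

Put $P=-\frac1\pi\operatorname{Im}Z^{-1}$ and $Q=-\frac1\pi\operatorname{Im}Z^{-2}$, and define
$$N=K^{(m)}(0)=1-m^2\int_\Omega PW,\qquad N'=-m^2\int_\Omega QW,\qquad \lambda=\frac{2N'}{N}.$$
We set $N'=0$ if its integral does not converge absolutely. A subscript $t$ means that a quantity is computed in $(\Omega_t,Z_t)$.

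**Theorem.** *Let $\Omega$ be any marked domain.*

**(i)** *The equation*
$$d\xi_t=\sqrt2\,dB_t+\lambda_t\,dt,\qquad \xi_0=0,\tag{2}$$
*has a weak solution, unique in law. Its law is equivalent to that of $\sqrt2B$ on the whole interval $[0,\infty)$. Almost surely, for almost every $t$,*
$$\lambda_t=2\,\partial_x\log K^{(m)}_t(x)\big|_{x=0},$$
*and the derivative exists in the ordinary sense.*

**(ii)** *Let $\Omega^\delta\to\Omega$, and assume one of the following:*

- **(a)** *the areas converge, $|\Omega^\delta|\to|\Omega|$;*
- **(b)** *$a,b$ are degenerate prime ends, and the massless LERW converges in law to SLE(2) as a curve, uniformly up to reparametrisation.*

*Then the driving function of the massive LERW converges in law, locally uniformly, to the solution of (2). In case (b) the curves converge as well.*

Condition (a) holds whenever $\Omega^\delta\subset\Omega$. It therefore covers every bounded simply connected domain, with arbitrary prime ends. Condition (b) holds for the "close approximations" used by Chelkak and Wan, by the massless results of [KS, Ka]; see [CW, §§2.4–2.5].

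### Previous work

Makarov and Smirnov stated the theorem and sketched a proof [MS, Theorem 2.1]. The simplest complete proof I know is the 35-page paper of Chelkak and Wan [CW]. It proves convergence of massive martingale observables in rough slit domains, using boundary estimates from [Ch]. It then computes their stochastic differentials through a massive Hadamard formula.

Extensions to other lattices and to variable mass appear in [BH, Re]. Recent papers [BS, CLSX] treat near-critical LERW with loop soups. The computation of the driving function in [CLSX] again follows [MS, CW].

### What is new

The contribution is the proof. Let $D_t$ be the density process of a subsequential limit with respect to SLE(2). We use two monotonicity properties.

1. The ratio $D_t/N_t$ decreases, because on the lattice it is a growing product of factors at most one.
2. The kernel $W_t(z)$ decreases, because it is the mass of a shrinking set of paths.

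Monotone processes have no martingale part, so neither process needs to be computed. The only convergence result that we have to prove concerns occupation times of the *massless* excursion. It rests on a one-line energy inequality. We also obtain the drift as an ordinary derivative; in [CW] that derivative is defined through an auxiliary kernel.

Several ideas are borrowed. The change-of-measure viewpoint comes from [BBK, BBC, MS, CW]. Chelkak and Wan use the boundedness of the density, and remark that loops at the tip give $N_t$ a positive drift. Estimate (8) below follows an argument of [MS]. No result about the massive model is assumed.

## 2. Massless inputs

Let $V$ be the set of vertices inside a lattice domain. Functions on $V$ are extended by zero. Let $Lf(x)=\sum_{y\sim x}(f(x)-f(y))$, and let $g=L^{-1}$ on $V$. Then $g(x,y)$ is the total weight of paths from $x$ to $y$ in $V$, with a factor $1/4$ for each visit to a vertex.

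Let $\mu_a,\mu_b$ be the indicators of the vertices adjacent to the two marked prime ends. Put $u=g\mu_a$ and $w=g\mu_b$. Lattice functions are evaluated at the nearest vertex.

We use the following known results for an arbitrary sequence $\Omega^\delta\to\Omega$.

**(A) Convergence of LERW.** The driving function $\xi^\delta$ converges in law, locally uniformly, to $\sqrt2B$. This is the chordal form of the theorem of [LSW]. See [Z], and [U, Theorem 5.5] for arbitrary boundaries.

**(B) Interior convergence.** We have $g^\delta\to G$ locally uniformly off the diagonal of $\Omega\times\Omega$ [CS, §3]. For fixed $o\in\Omega$,
$$u^\delta/u^\delta(o)\to P/P(o),\qquad w^\delta/w^\delta(o)\to Y/Y(o)$$
locally uniformly, provided the denominators are nonzero [LSW, Proposition 2.2].

**(C) Last-exit decomposition** [LL]. Given $\gamma^\delta=(\gamma_0,\dots,\gamma_\ell)$, the excursion is recovered by inserting independent loops at $\gamma_1,\dots,\gamma_{\ell-1}$. The loop at $\gamma_j$ stays in $V\setminus\{\gamma_1,\dots,\gamma_{j-1}\}$ and has probability proportional to its weight. Given only $\gamma_0,\dots,\gamma_j$, the walk after its last visit to $\gamma_j$ is the excursion of the slit domain. Its loop erasure is the rest of $\gamma^\delta$.

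We also use the discrete Harnack inequality and, in Section 6 only, the weak Beurling estimate [LL].

By (A) and Skorokhod's theorem, we can couple the massless curves so that $\xi^\delta\to\xi=\sqrt2B$ almost surely. Parametrise the curves by Loewner time. Continuous dependence in Loewner's equation gives
$$\Omega^\delta\setminus\gamma^\delta(0,t_\delta]\to\Omega_t\quad\text{as marked domains, whenever }t_\delta\to t.\tag{3}$$
For $s<t$ we have $\gamma(s,t]\subset\Omega_s\cap\partial\Omega_t$. By Carathéodory's kernel theorem,
$$\text{every point of }\gamma(s,t]\text{ is a limit of points of }\gamma^\delta[s,t].\tag{4}$$

## 3. Occupation times of the excursion

Let $H\ge\langle\mu_a,g\mu_b\rangle$ be the total weight of all excursions. Define
$$\rho(v)=\frac{u(v)w(v)}H,\qquad \hat g(x,v)=\frac{g(x,v)w(v)}{w(x)},$$
with $0/0=0$. Then $\mathbb E\,T^\delta(\chi)=\delta^2\sum_v\rho(v)\chi(v)$.

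The first lemma is a discrete form of the lifetime bound of Cranston and McConnell [CM].

**Lemma 1.** *In every lattice domain in $B(0,R)$,*
$$\rho(v)\le C,\qquad \hat g(x,v)\le \frac{C}{\delta+|x-v|}.$$

*Proof.* Work in lattice units and with the $\ell^\infty$ norm. Let $p$ be a vertex outside the domain nearest to $v$, and let $d=\|v-p\|$. Let $r$ be an integer with $1\le r\le d$, and let $\mu,\nu\ge0$ vanish on $\{x:\|x-v\|\le r-2\}$. We claim that
$$g\mu(v)\cdot g\nu(v)\le C\,\frac dr\,\langle\mu,g\nu\rangle.\tag{5}$$

By homogeneity, assume $g\mu(v)=g\nu(v)=1$. The function $f=\min(g\mu,g\nu)$ is superharmonic, that is, $Lf\ge0$ on $V$. Hence its Dirichlet energy satisfies
$$\sum_{\text{edges }xy}(f(x)-f(y))^2=\langle f,Lf\rangle\le\langle g\mu,Lf\rangle=\langle\mu,f\rangle\le\langle\mu,g\nu\rangle .$$

We now bound the energy from below. By Harnack's inequality, $f\ge c$ on the box $\{\|x-v\|\le r/4\}$. For each integer $k\in[d,d+r/4]$, the square cycle $\{\|x-p\|=k\}$ meets this box. It also contains a vertex where $f=0$, since the complement of the domain is connected, is unbounded and contains $p$.

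Each such cycle has at most $10d$ edges, so by Cauchy–Schwarz it carries energy at least $c^2/(10d)$. The cycles are disjoint and there are at least $r/4$ of them. This proves (5).

For the first bound of the lemma, take $\mu=\mu_a$, $\nu=\mu_b$ and $r=d$. For the second, take $\mu=\mathbf 1_x$, $\nu=\mu_b$ and $r=\min(d,1+\|x-v\|)$. ∎

In particular $\mathbb E\,T^\delta\le C$. By Jensen's inequality,
$$\mathbb E\,e^{-m_\delta^2T^\delta}\ge c>0\quad\text{in every lattice domain in }B(0,R),\tag{6}$$
for all small $\delta$.

**Lemma 2.** *Let $\Omega^\delta\to\Omega$. Let $\chi:\mathbb C\to[0,1]$ be continuous and vanish almost everywhere outside $\Omega$. Then $T^\delta(\chi)$ converges in law to $T(\chi)$ for the conditioned Brownian motion started at $a$.*

*Proof.* The excursion contains its loop erasure. So by (4), for each $\varepsilon>0$ there is a compact set $F_\varepsilon\subset\Omega$ which the excursion visits with probability at least $1-\varepsilon$ for all small $\delta$. In particular $u^\delta(o),w^\delta(o)>0$ for small $\delta$.

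By Lemma 1, we may pass to a subsequence along which $\rho^\delta(o)$ converges. By (B), $\rho^\delta\to\theta PY$ in $\Omega$ for some constant $\theta\ge0$, and $\hat g^\delta\to\hat G$ off the diagonal.

*Moments.* Cutting the path at times $j_1\le\dots\le j_n$ gives
$$I_n:=\Big(\frac{\delta^2}4\Big)^n\,\mathbb E\sum_{j_1\le\dots\le j_n}\prod_i\chi(S_{j_i})=\delta^{2n}\sum_{v_1,\dots,v_n}\rho(v_1)\prod_{i<n}\hat g(v_i,v_{i+1})\prod_i\chi(v_i).$$
View the last sum as the integral of a step function of $(z_1,\dots,z_n)$ over a bounded set. By Lemma 1 this function is dominated by $C^n\prod_{i<n}|z_i-z_{i+1}|^{-1}$, which is integrable. In particular $I_n\le C^n$, with a larger $C$.

Terms with two equal times contribute at most $n\delta^2I_{n-1}$. Therefore
$$\mathbb E[T^\delta(\chi)^n]=n!\,I_n+O_n(\delta^2).$$
For almost every $(z_1,\dots,z_n)$, the points are distinct, and either they all lie in $\Omega$ or $\chi$ vanishes at one of them. Dominated convergence and Kac's moment formula give, for $n\ge1$,
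$$\mathbb E[T^\delta(\chi)^n]\to\theta\,n!\int_{\Omega^n}(PY)(z_1)\prod_{i<n}\hat G(z_i,z_{i+1})\prod_i\chi(z_i)=\theta\,\mathbf E_0[T(\chi)^n].$$

Moments bounded by $n!\,C^n$ determine a finite measure. So every limit law $\Lambda$ of $T^\delta(\chi)$ satisfies
$$\Lambda+\theta\,\mathsf e_0=\theta\operatorname{Law}(T(\chi))+\mathsf e_0,\tag{7}$$
where $\mathsf e_0$ is the unit mass at $0$.

*The constant $\theta$ equals $1$.* (Compare the boundary kernel estimate of [KL].) Since $\theta$ does not depend on $\chi$, take $\chi=1\wedge\operatorname{dist}(\cdot,\mathbb C\setminus\Omega)$. Then $T(\chi)>0$ almost surely, so (7) gives $\Lambda\{0\}=1-\theta$.

Let $2r=\operatorname{dist}(F_\varepsilon,\partial\Omega)$. After first visiting $F_\varepsilon$, the excursion is the Doob transform of simple random walk by $w$. Until it has moved distance $r$, its density with respect to simple random walk is bounded uniformly in $\delta$, by Harnack's inequality.

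By Kolmogorov's maximal inequality, it moves that far within $\eta\delta^{-2}$ steps with probability at most $C_\varepsilon\eta$. Otherwise $T^\delta(\chi)\ge(1\wedge r)\eta/4$. Hence $\Lambda\{0\}\le\varepsilon+C_\varepsilon\eta$. Letting $\eta\to0$ and then $\varepsilon\to0$ gives $\theta=1$. Now (7) proves the lemma. ∎

## 4. The continuum: proof of part (i)

### Existence, uniqueness and equivalence

We have $PY\le1/\pi$, so Jensen's inequality gives $N_t\ge e^{-m^2|\Omega|/\pi}$. Also $|Q|W\le|Q|Y\le P$.

Apply Loewner's equation to
$$G_t(z,z')=\frac1{2\pi}\log\left|\frac{Z_t(z)-\overline{Z_t(z')}}{Z_t(z)-Z_t(z')}\right|.$$
This gives $\partial_tG_t(z,z')=-2\pi P_t(z)P_t(z')$ while $z,z'\in\Omega_t$. Therefore, for every continuous driving function,
$$\int_0^\infty\lambda_t^2\,dt\le C\int_0^\infty\Big(\int_{\Omega_t}P_t\Big)^2dt\le C\iint_{\Omega\times\Omega}G<\infty.\tag{8}$$

By Novikov's criterion and Girsanov's theorem, weighting the law of $\xi=\sqrt2B$ by the terminal value of
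$$\mathcal E_t=\exp\Big(\frac12\int_0^t\lambda_s\,d\xi_s-\frac14\int_0^t\lambda_s^2\,ds\Big)\tag{9}$$
produces a solution of (2). Conversely, (8) allows us to weight any solution by $1/\mathcal E_\infty$, which turns it into $\sqrt2B$. This proves existence, uniqueness in law and equivalence.

From now on $\xi=\sqrt2B$.

### The derivative

Since $W\le Y\le\min(|Z|,|Z-x|)$,
$$\frac{YW}{|x|}\left|\frac1{|Z-x|^2}-\frac1{|Z|^2}\right|\le\frac{Y^2(|Z|+|Z-x|)}{|Z|^2|Z-x|^2}\le\frac2{|Z|}.$$
So we may differentiate (1) under the integral whenever $\int_{\Omega_t}|Z_t|^{-1}<\infty$. In that case $\partial_xK_t^{(m)}(0)=N_t'$.

For fixed $z$, Itô's formula gives
$$d(|Z_t|-2Y_t)=\frac{2X_t^2-Y_t^2+4Y_t|Z_t|}{|Z_t|^3}\,dt-\frac{X_t}{|Z_t|}\,d\xi_t.$$
The drift is at least $2/|Z_t|$. The standard bound $|Z_t-Z_0|\le C(\sqrt t+\sup_{s\le t}|\xi_s|)$ [La, §3.4 and Lemma 4.13] then gives
$$2\,\mathbb E\int_0^t\frac{ds}{|Z_s(z)|}\le3\,\mathbb E|Z_t(z)-Z_0(z)|\le C\sqrt t .$$
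Integrating over $z\in\Omega$ shows that, almost surely, $\int_{\Omega_t}|Z_t|^{-1}<\infty$ for almost every $t$. By equivalence this also holds for the solution of (2). Part (i) is proved. ∎

### The martingale part of $N$

**Lemma 3.** *Under SLE(2), $N$ has a version of the form*
$$N_t=N_0+\int_0^tN_s'\,d\xi_s+J_t,$$
*where $J$ is adapted, continuous and nondecreasing.*

*Proof.* Fix $z\in\Omega$. Itô's formula gives $d(1/Z_t)=Z_t^{-2}d\xi_t$, so $dP_t=Q_t\,d\xi_t$.

The conditioned Brownian motion from $z$ in $\Omega$ stays in $\Omega_t$ with probability $Y_t(z)/Y_0(z)$. Given this event, it is the conditioned Brownian motion of $\Omega_t$. This is the restriction property [La, §5.3]. Hence
$$W_t(z)=Y_0(z)\,\mathbf E_z\big[e^{-m^2T};\ \text{the path stays in }\Omega_t\big].$$
It follows that $0\le W_s-W_t\le Y_s-Y_t$ for $s<t$. So $W_t(z)$ is continuous and nonincreasing in $t$.

The process $U_t=P_t(z)W_t(z)$ takes values in $[0,1/\pi]$, and
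$$U_t=U_0+M_t(z)-j_t(z),\qquad M_t=\int_0^tQ_sW_s\,d\xi_s,\qquad j_t=-\int_0^tP_s\,dW_s .$$
Here $j$ is continuous and nondecreasing. We have
$$d(1-U)^2=-2(1-U)\,dM+2(1-U)\,dj+d\langle M\rangle.$$
Since $2(1-U)\ge1$, localising and taking expectations gives $\mathbb E\langle M\rangle_\infty+\mathbb Ej_\infty\le1$.

In particular,
$$\mathbb E\int_\Omega\int_0^\infty(Q_sW_s)^2\,ds<\infty.$$
This square-integrability is the hypothesis of the stochastic Fubini theorem [Pr, Theorem IV.65]. We may therefore integrate the decomposition of $U_t$ over $z$ and exchange the integrals. This gives the lemma with $J_t=m^2\int_\Omega j_t$, which is continuous by dominated convergence. ∎

## 5. Convergence: proof of part (ii)

Choose continuous functions $0\le\chi_1\le\chi_2\le\dots\le1$, compactly supported in $\Omega$, which eventually equal $1$ on each compact subset of $\Omega$. Hypotheses (a) and (b) serve to ensure that no time is lost near the boundary:
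$$\lim_{k\to\infty}\limsup_{\delta\to0}\ \mathbb E\big[1\wedge T^\delta(1-\chi_k)\big]=0.\tag{10}$$
In case (a) this is immediate, since Lemma 1 gives
$$\limsup_{\delta\to0}\mathbb E\,T^\delta(1-\chi_k)\le C\Big(|\Omega|-\int_\Omega\chi_k\Big).$$
Case (b) is checked in Section 6.

**Step 1: a limiting density.** Use the coupling of Section 2. The density of the massive LERW with respect to the massless one is
$$D^\delta=\frac{\mathbb E[e^{-m_\delta^2T^\delta}\mid\gamma^\delta]}{\mathbb E[e^{-m_\delta^2T^\delta}]}.$$
By (6), $D^\delta\le C$. Pass to a subsequence along which $D^\delta\to D$ weakly in $L^2$. Then
$$\mathbb E[D^\delta\Phi^\delta]\to\mathbb E[D\Phi]\tag{11}$$
whenever the variables $\Phi^\delta$ are uniformly bounded and converge to $\Phi$ in probability.

Let $\mathcal F_t$ be the augmented filtration of $\xi$, and let $D_t=\mathbb E[D\mid\mathcal F_t]$. This is a continuous martingale with $D_0=1$. We shall show that $D_t=\mathcal E_t$.

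**Step 2: survival probabilities converge.** Let $t^\delta\ge t$ be the first Loewner time at which $\gamma^\delta$ is at a vertex. Let $\mathcal F_t^\delta$ be generated by the path up to that time.

Almost surely $t^\delta\to t$. Indeed, by (4), the arc $\gamma^\delta[t,t+\varepsilon]$ cannot lie in a single edge for small $\delta$. By (3), the lattice domains $\Omega_t^\delta=\Omega^\delta\setminus\gamma^\delta(0,t^\delta]$ therefore converge to $\Omega_t$.

Let $N^\delta_t[\chi]$ be the expectation of $e^{-m_\delta^2T^\delta(\chi)}$ for the excursion of $\Omega_t^\delta$. It is $1$ if the curve has already ended. Write $N_t^\delta=N_t^\delta[1]$, and define $N_t[\chi]$ in the same way in the continuum.

Since $\gamma$ has zero area, $\chi_k$ vanishes almost everywhere outside $\Omega_t$. By Lemma 2, $N_t^\delta[\chi_k]\to N_t[\chi_k]$ almost surely. Moreover $N_t[\chi_k]\to N_t$ as $k\to\infty$.

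By (C), the excursion of $\Omega_t^\delta$ is a final piece of the original excursion, so
$$\mathbb E\big|N_t^\delta[\chi_k]-N_t^\delta\big|\le C\,\mathbb E\big[1\wedge T^\delta(1-\chi_k)\big].$$
Together with (10), this shows that $N_t^\delta\to N_t$ in probability. Also $N_t^\delta\ge c$, by (6).

**Step 3: $D_t/N_t$ is nonincreasing.** In decomposition (C), let $q_j\in(0,1]$ be the conditional expectation of the killing factor contributed by the loop at $\gamma_j$, including its initial visit. It depends only on $\gamma_0,\dots,\gamma_j$. If $\gamma_n$ is the vertex reached at time $t^\delta$, then (C) gives
$$\mathbb E[D^\delta\mid\mathcal F_t^\delta]=A_t^\delta N_t^\delta,\qquad A_t^\delta=\frac{q_1\cdots q_n}{N_0^\delta},$$
with the convention $q_\ell=1$ at the endpoint. Thus $A_t^\delta$ is nonincreasing in $t$.

Fix $s<t$ and a bounded continuous function $f\ge0$ of the driving function on $[0,t]$. Put $f_s^\delta=\mathbb E[f(\xi^\delta)\mid\mathcal F_s^\delta]$. Then
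$$\mathbb E\Big[D^\delta\frac{f(\xi^\delta)}{N_t^\delta}\Big]=\mathbb E[A_t^\delta f(\xi^\delta)]\le\mathbb E[A_s^\delta f(\xi^\delta)]=\mathbb E\Big[D^\delta\frac{f_s^\delta}{N_s^\delta}\Big].$$

Given $\mathcal F_s^\delta$, the increments of $\xi^\delta$ after time $s^\delta$ drive the LERW of $\Omega_s^\delta$. Applying (A) to $\Omega_s^\delta\to\Omega_s$ shows that
$$f_s^\delta\to f_s:=\mathbb E[f(\xi)\mid\mathcal F_s]\quad\text{almost surely}.$$
By Step 2 and (11), we may pass to the limit:
$$\mathbb E\Big[f(\xi)\frac{D_t}{N_t}\Big]\le\mathbb E\Big[f_s\frac{D_s}{N_s}\Big]=\mathbb E\Big[f(\xi)\frac{D_s}{N_s}\Big].$$
Since $f$ is arbitrary, $D_t/N_t\le D_s/N_s$ almost surely.

**Step 4: identification.** Take the version of $N$ from Lemma 3. Then $A_t=D_t/N_t$ is continuous and nonincreasing. The product rule gives
$$dD_t=A_tN_t'\,d\xi_t+\big(A_t\,dJ_t+N_t\,dA_t\big).$$
The term in parentheses has finite variation, so it vanishes because $D_t$ is a continuous martingale. Hence
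$$dD_t=D_t\,\frac{N_t'}{N_t}\,d\xi_t=\tfrac12D_t\lambda_t\,d\xi_t,$$
and $D_t$ is the exponential $\mathcal E_t$ of (9).

By (11), the massive driving functions converge in law to the solution of (2). The limit does not depend on the subsequence, so the whole sequence converges. This proves case (a).

Formula (11) also transfers any other mode of convergence that holds for the massless walk jointly with its driving function. An example is the convergence of the images in $\mathbb H$ in the capacity parametrisation [KS].

## 6. Case (b)

Here $\Omega^\delta$ may have large pockets attached by thin necks, so the areas need not converge. Two points remain.

**Convergence of curves.** Let $(\xi,\tilde\gamma)$ be a subsequential limit in law of the massless pairs $(\xi^\delta,\gamma^\delta)$, realised as an almost sure limit. By (4), the curve $\gamma$ driven by $\xi$ is contained in $\tilde\gamma$. Both are simple curves in $\Omega$ from $a$ to $b$, so they coincide.

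We may therefore choose the coupling so that also $\gamma^\delta\to\gamma$ almost surely. Once (10) is known, Section 5 applies, and (11) gives convergence of the massive curves.

**Proof of (10).** We count visits loop by loop, as in [LSW]. Let $g_j$ be the Green function of $V\setminus\{\gamma_1,\dots,\gamma_j\}$. Given $\gamma^\delta$, the expected number of visits to $v$ by the loop at $\gamma_j$ is
$$\frac{4\,g_{j-1}(\gamma_j,v)^2}{g_{j-1}(\gamma_j,\gamma_j)}=4\big(g_{j-1}(v,v)-g_j(v,v)\big).$$
The sum over $j$ telescopes. The Markov property at the first visit to $\gamma^\delta$ then gives
$$\mathbb E[\text{number of visits to }v\mid\gamma^\delta]=4\big(g(v,v)-g_{\ell-1}(v,v)\big)\le4\max_{x\in\gamma^\delta}g(x,v).$$

By Lemma 1, the expected time spent within distance $r$ of $\{a,b\}$ is at most $Cr^2$ for small $\delta$. By bounded convergence, it therefore suffices to show that for each $r>0$, almost surely,
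$$\lim_{k\to\infty}\limsup_{\delta\to0}\ \max\big\{g^\delta(x,v):\ x\in\gamma^\delta,\ \chi_k(v)<1,\ \operatorname{dist}(v,\{a,b\})\ge r\big\}=0.$$

Fix $\varepsilon<r/4$. If $x$ is within $\varepsilon$ of $\{a,b\}$, then it is within $2\varepsilon$ of $\partial\Omega^\delta$ for small $\delta$. The weak Beurling estimate gives $g^\delta(x,v)\le C_r\varepsilon^\alpha$, with a universal $\alpha>0$.

Since $\gamma^\delta\to\gamma\subset\Omega\cup\{a,b\}$, the remaining points $x$ eventually lie in a fixed compact set $F\subset\Omega$. For small $\eta$, the compact set $F'=\{y:G(o,y)\ge\eta\}$ contains $F$ in its interior. For large $k$, the condition $\chi_k(v)<1$ forces $v\notin F'$.

By the maximum principle, $g^\delta(x,v)$ is at most the maximum of $g^\delta(x,\cdot)$ within distance $\delta$ of $\partial F'$. By (B), its upper limit is at most $\max_{F\times\partial F'}G$, uniformly in $x$ and $v$. This tends to $0$ with $\eta$.

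Letting $\eta\to0$ and then $\varepsilon\to0$ proves (10) and completes the proof of the theorem. ∎

## References

- [BBC] M. Bauer, D. Bernard, L. Cantini, *Off-critical SLE(2) and SLE(4): a field theory approach*, J. Stat. Mech. (2009), P07037.
- [BBK] M. Bauer, D. Bernard, K. Kytölä, *LERW as an example of off-critical SLEs*, J. Stat. Phys. 132 (2008).
- [BH] N. Berestycki, L. Haunschmid-Sibitz, *Near-critical dimers and massive SLE*, arXiv:2203.15717.
- [BS] N. Berestycki, I. Sauzedde, *Brownian paths as loop-decorated SLEs*, arXiv:2602.04673.
- [Ch] D. Chelkak, *Robust discrete complex analysis: a toolbox*, Ann. Probab. 44 (2016).
- [CLSX] G. Cai, X. Li, D. Shiraishi, A. Xia, *The boosted loop-erased random walk*, arXiv:2610.32821.
- [CM] M. Cranston, T. McConnell, *The lifetime of conditioned Brownian motion*, Z. Wahrsch. Verw. Gebiete 65 (1983).
- [CS] D. Chelkak, S. Smirnov, *Discrete complex analysis on isoradial graphs*, Adv. Math. 228 (2011).
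- [CW] D. Chelkak, Y. Wan, *On the convergence of massive loop-erased random walks to massive SLE(2) curves*, Electron. J. Probab. 26 (2021), no. 54.
- [Ka] A. Karrila, *Limits of conformal images and conformal images of limits for planar random curves*, arXiv:1810.05608.
- [KL] M. Kozdron, G. Lawler, *Estimates of random walk exit probabilities and application to loop-erased random walk*, Electron. J. Probab. 10 (2005).
- [KS] A. Kemppainen, S. Smirnov, *Random curves, scaling limits and Loewner evolutions*, Ann. Probab. 45 (2017).
- [La] G. Lawler, *Conformally Invariant Processes in the Plane*, AMS, 2005.
- [LL] G. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
- [LSW] G. Lawler, O. Schramm, W. Werner, *Conformal invariance of planar loop-erased random walks and uniform spanning trees*, Ann. Probab. 32 (2004).
- [MS] N. Makarov, S. Smirnov, *Off-critical lattice models and massive SLEs*, arXiv:0909.5377.
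- [Pr] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.
- [Re] L. Rey, *The Doob transform and the tree behind the forest, with application to near-critical dimers*, arXiv:2401.13599.
- [RS] S. Rohde, O. Schramm, *Basic properties of SLE*, Ann. of Math. 161 (2005).
- [U] K. Uchiyama, *Boundary behaviour of RW's on planar graphs and convergence of LERW to chordal SLE₂*, arXiv:1705.03224.
- [Z] D. Zhan, *The scaling limits of planar LERW in finitely connected domains*, Ann. Probab. 36 (2008).
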